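# On Shimada's plane curves with finite non-abelian fundamental groups

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

In this paper, we give a short proof of Shimada's theorem [9] on a series of complex plane curves $C\subset\mathbb P^2$ for which $\pi_1(\mathbb P^2\setminus C)$ is finite but not abelian.

The subject begins with Zariski [12], who found that the group of the quartic with three cusps is non-abelian of order $12$. Degtyarev [2] later found a quintic whose group has order $320$. Oka [6] and Shimada [8] derived infinite series from Zariski's quartic by means of branched coverings. The series of [9] generalizes the quartic in another direction, replacing its cusps by singularities of type $A_{q-1}$, which have the local equation $z_1^2=z_2^q$.

Fix an odd integer $q\ge3$ and an integer $k\ge1$, and put

$$
F(s,t,x):=\frac{(s^2x+t^q)^2-(s^2+t^2)^q}{s^2},\qquad d:=2(q-1)k .
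$$

This polynomial is weighted homogeneous of degree $d$ when $s,t,x$ have weights $k,\,k,\,(q-2)k$.

**Theorem** (Shimada [9]). *Take general forms $S,T,X$ of degrees $k,\,k,\,(q-2)k$ in $\xi=(\xi_0,\xi_1,\xi_2)$, and let $C\subset\mathbb P^2$ be the curve $F(S,T,X)=0$ of degree $d$. Then $C$ has exactly $(2q-3)k^2$ singular points, all of type $A_{q-1}$. The group $\pi_1(\mathbb P^2\setminus C)$ has a central cyclic subgroup of order $k(q-1)$ whose quotient is the dihedral group $D_q$ of order $2q$. It is therefore finite and non-abelian.*

The proof identifies the group as $\mathbb Z/(q)\rtimes\mathbb Z/(d)$, where a generator of $\mathbb Z/(d)$ acts by inversion.

The argument of [9] treats a larger family of polynomials in four variables. It obtains a group presentation from the torus knot group, a generalized Zariski–van Kampen theorem [7] and a weighted hyperplane section theorem [8] (see also [10]). The order of the presented group is then bounded from above by a calculation with words, and from below by a matrix representation. The singular points are found by deforming a reducible curve.

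Our idea is to pass to a dihedral covering first, so that no presentation is needed. The complement of $\{F=0\}$ in $\mathbb C^3$ has an explicit unramified $D_q$-covering, which is swept out by punctured conics. Every loop in the covering can be pushed into one conic, and from there into a ball with a complex line removed. Hence the fundamental group of the covering is cyclic. We transfer this result to $\mathbb P^2$ by exhibiting $C$ as a general plane section of a single hypersurface. The singular points are read off from $F$.

Apart from elementary topology and the theorems of Bertini and Bézout, the only tool is the following classical result ([13]; see [4] for a complete proof).

**Zariski's theorem.** *If $V\subset\mathbb P^N$ is a hypersurface and $\Pi\subset \mathbb P^N$ is a general plane, then $\pi_1(\Pi\setminus V)\to\pi_1(\mathbb P^N\setminus V)$ is an isomorphism.*

Several ingredients are borrowed. Dihedral coverings attached to identities $fh^2=g_1^2-g_2^q$ are studied by Tsuchihashi [11], and dihedral quotients are obtained from pencils in [1; Example 5.1]. Our contribution is the direct determination of the kernel. Claim 1 below is an instance of Nori's lemma [5; Lemma 1.5(C)], whose argument we include. In §3, the bundle of affine spaces is adapted from [8; §1]. Adding variables to reduce to linear sections is a familiar device, used for example in Deligne's proof of the connectedness theorem (see [3]). In §4, the local coordinates along $s=t=0$ are essentially those of [9].

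The Theorem follows from Propositions 2 and 3, proved in §3 and §4.

*Conventions*

(i) For a nowhere vanishing continuous complex function $h$ on a space $M$, we write $h_*:\pi_1(M)\to\mathbb Z$ for the winding number of $h$ along loops.

(ii) The homomorphism $\varepsilon:D_q\to\mathbb Z/(2)$ is $0$ on rotations and $1$ on reflections.

(iii) We use the following standard facts freely. If $A$ is a proper closed subvariety of a smooth connected variety $M$, then $\pi_1(M\setminus A)\to\pi_1(M)$ is surjective. Its kernel is normally generated by meridians, one for each component of $A$ of codimension one.

## §1. The polynomial $F$ and a dihedral covering

Put $u:=s^2x+t^q$ and $v:=s^2+t^2$. By the definition of $F$ and the binomial formula,

$$
s^2F=u^2-v^q, \tag{1.1}
$$

$$
F=s^2\bigl(x^2-R(s,t)\bigr)+t^q\bigl(2x-qt^{q-2}\bigr), \tag{1.2}
$$

where $R$ is a form of degree $2q-4>0$. In particular, $F(0,0,x)=0$ and $F(0,1,0)=-q$.

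Let $U:=\{F\ne0\}\subset\mathbb C^3$. Let $\widetilde U\subset U\times\mathbb C^3$ be the set of points $(s,t,x,y,a,b)$ satisfying

$$
y^2=F,\qquad a^q=u+sy,\qquad b^q=u-sy,\qquad ab=v. \tag{1.3}
$$

The first equation defines an unramified double covering of $U$, on which $(u+sy)(u-sy)=v^q$ by (1.1). The two factors have no common zero, because $u=sy=0$ would give $s=t=0$ and hence $F=0$. Where $u+sy\neq0$, the last three equations say just that $a$ is a $q$-th root of $u+sy$ and that $b=v/a$. The situation is symmetric where $u-sy\ne0$.

Thus $\widetilde U\to U$ is an unramified covering of degree $2q$. The group $D_q$ acts simply transitively on its fibers, through the rotations and the reflection

$$
(y,a,b)\mapsto(y,\omega a,\omega^{-1}b)\quad(\omega^q=1),\qquad (y,a,b)\mapsto(-y,b,a).
$$

Since $a^q-b^q=2sy$, the conditions $s\ne0$ and $a^q\ne b^q$ are equivalent on $\widetilde U$. The projection to $(s,t,a,b)$ identifies the dense open subset where they hold with

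$$
Q:=\{(s,t,a,b)\in\mathbb C^4\ ;\ s^2+t^2=ab,\ \ s\ne0,\ \ a^q\ne b^q\}.
$$

Indeed, by (1.1), the inverse map is given by

$$
y=\frac{a^q-b^q}{2s},\qquad x=\frac{a^q+b^q-2t^q}{2s^2}. \tag{1.4}
$$

The set $Q$ is Zariski open in an irreducible quadric. Therefore $\widetilde U$ is connected.

## §2. Fundamental groups of $\widetilde U$ and $U$

**Proposition 1.** *The homomorphism $y_*:\pi_1(\widetilde U)\to\mathbb Z$ is an isomorphism.*

*Proof.* Consider the map $f:=(a,b):\widetilde U\to\mathbb C^2$. Let $B\subset\mathbb C^2$ be the complement of the $q+2$ lines $ab(a^q-b^q)=0$. Then $f^{-1}(B)\subset Q$. Dividing $(s,t)$ by a local branch of $\sqrt{ab}$, we see that $f^{-1}(B)\to B$ is a locally trivial fibration. Its fiber is the connected curve

$$
\Phi:=f^{-1}(1/2,\,2)=\{s^2+t^2=1,\ s\ne0\}.
$$

**Claim 1.** *The homomorphism $\pi_1(\Phi)\to\pi_1(\widetilde U)$ is surjective.*

*Proof.* We first check that $f$ has a local section near some non-zero point of each of the $q+2$ lines.

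On $Q$, the functions $t,a,b$ are local coordinates, so $f$ is a submersion there. The points $(1,i,0,1)$ and $(1,i,1,0)$ of $Q$ take care of the lines $a=0$ and $b=0$.

For $\omega^q=1$, consider the point $(s,t,x,y,a,b)=(0,1,0,\sqrt{-q},\omega,\omega^{-1})$ of $\widetilde U$. The functions $s,t,x$ are local coordinates, and at this point

$$
\mathrm d(a^q-b^q)=2y\,\mathrm ds,\qquad \mathrm d(ab)=2\,\mathrm dt .
$$

So $f$ is a submersion here too. This takes care of the line $a=\omega^2b$. Since $q$ is odd, these are all the remaining lines.

Consequently each line has a meridian in $B$ which lifts to a loop in $f^{-1}(B)$ bounding a disk in $\widetilde U$. These meridians normally generate $\pi_1(B)$. By the exact sequence

$$
\pi_1(\Phi)\longrightarrow\pi_1(f^{-1}(B))\longrightarrow\pi_1(B)\longrightarrow1,
$$

the middle group is generated by the image of $\pi_1(\Phi)$ and by conjugates of the lifted loops. The latter are killed by the surjection $\pi_1(f^{-1}(B))\to\pi_1(\widetilde U)$. $\square$

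Now put

$$
K:=\{(s,t)\in\mathbb C^2\ ;\ |s|^2+|t|^2<4,\ s\ne0\}.
$$

We embed $K$ in $Q$ by setting $a=(s^2+t^2)/2$ and $b=2$. The condition $a^q\ne b^q$ holds because $|a|<2$.

**Claim 2.** *The inclusion $\Phi\cap K\hookrightarrow\Phi$ is a homotopy equivalence.*

*Proof.* The parametrization $(s,t)=(\sin z,\cos z)$ identifies $\Phi$ with the cylinder $\mathbb C/2\pi\mathbb Z$ punctured at $0$ and $\pi$. We have $|s|^2+|t|^2=\cosh(2\operatorname{Im}z)$. So $\Phi\cap K$ is a band around the real circle, with the same two punctures. $\square$

By the two claims, $\pi_1(K)\to\pi_1(\widetilde U)$ is surjective. The space $K$ deformation retracts onto the circle $(s,t)=(e^{i\theta},0)$, so this loop generates $\pi_1(\widetilde U)$. Along it, (1.4) gives $y=(a^q-2^q)/(2e^{i\theta})$, where the numerator has negative real part. Hence $y_*$ sends the generator to $-1$, which proves Proposition 1. $\square$

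**Corollary.** *There is an isomorphism*

$$
\pi_1(U)\ \cong\ \Gamma:=\{(g,n)\in D_q\times\mathbb Z\ ;\ \varepsilon(g)\equiv n \bmod 2\}
$$

*under which $F_*$ becomes the second projection.*

*Proof.* The monodromy $\mu:\pi_1(U)\to D_q$ of the connected covering $\widetilde U$ is surjective with kernel $\pi_1(\widetilde U)$. A loop changes the sign of $y=\sqrt F$ exactly when $F$ has odd winding number along it. Hence $(\mu,F_*)$ maps $\pi_1(U)$ into $\Gamma$.

Since $F=y^2$ on $\widetilde U$, Proposition 1 shows that $\operatorname{Ker}\mu$ is mapped isomorphically onto $\{1\}\times2\mathbb Z$, which is the kernel of $\Gamma\to D_q$. Therefore $(\mu,F_*)$ is an isomorphism onto $\Gamma$. $\square$

## §3. Determination of $\pi_1(\mathbb P^2\setminus C)$

**Proposition 2.** *For general $S,T,X$, the group $\pi_1(\mathbb P^2\setminus C)$ is isomorphic to*

$$
G:=\{(g,n)\in D_q\times\mathbb Z/(d)\ ;\ \varepsilon(g)\equiv n\bmod2\}.
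$$

*The first projection makes $G$ a central extension of $D_q$ by $\mathbb Z/(k(q-1))$.*

*Proof.* Let $W$ be the vector space of triples $w$ of forms in $\xi$ of degrees

$$
k-1,\qquad k-1,\qquad (q-2)k-1,
$$

one less than the degrees of $S,T,X$. Consider the evaluation map

$$
e:\mathbb C^3\oplus W\to\mathbb C^3,\qquad e(\xi,w):=w(\xi).
$$

Its components are homogeneous in $(\xi,w)$ jointly, of degrees $k,\,k,\,(q-2)k$. Thus $H:=F\circ e$ is a form of degree $d$. It defines a hypersurface $V$ in $\mathbb P^N:=\mathbb P(\mathbb C^3\oplus W)$.

The graphs of the linear maps $L:\mathbb C^3\to W$ form a Zariski open set of planes in $\mathbb P^N$. On the graph of $L$, the map $e$ restricts to a triple of forms $(S,T,X)=e(\xi,L\xi)$. The assignment $L\mapsto(S,T,X)$ is linear. It is surjective, because every form of positive degree can be written as $\xi_0h_0+\xi_1h_1+\xi_2h_2$. So a general triple comes from a general plane, and Zariski's theorem gives

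$$
\pi_1(\mathbb P^2\setminus C)\cong\pi_1(\mathbb P^N\setminus V).
$$

The set $\Omega:=\{H\neq0\}=e^{-1}(U)$ is a $\mathbb C^\times$-bundle over $\mathbb P^N\setminus V$. Hence

$$
\pi_1(\mathbb P^2\setminus C)\cong\pi_1(\Omega)/\langle\rho\rangle, \tag{3.1}
$$

where $\rho$ is the class of the loop $e^{i\theta}(\xi,w)$. As the class of an orbit of a circle action, $\rho$ is central. Since $H$ has degree $d$, we have $H_*(\rho)=d$.

Next, $e_*:\pi_1(\Omega)\to\pi_1(U)$ is an isomorphism. Indeed, removing from $\Omega$ its intersection with the subspace $\xi=0$, of codimension $3$, does not change the fundamental group. For $\xi\ne0$, the linear map $w\mapsto w(\xi)$ is onto $\mathbb C^3$. So $(\xi,w)\mapsto(\xi,w(\xi))$ makes the rest of $\Omega$ a bundle of affine spaces over $(\mathbb C^3\setminus\{0\})\times U$, and $\mathbb C^3\setminus\{0\}$ is simply connected.

By the Corollary, $e_*(\rho)$ is a central element of $\Gamma$ of the form $(g,d)$. The group $\Gamma$ maps onto $D_q$, whose center is trivial because $q$ is odd. Thus $g=1$, and (3.1) becomes

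$$
\pi_1(\mathbb P^2\setminus C)\cong\Gamma/\langle(1,d)\rangle=G .
$$

The kernel of the surjection $G\to D_q$ consists of the pairs $(1,n)$ with $n$ even. It is central and cyclic of order $d/2=k(q-1)$. $\square$

*Remark.* Let $\tau\in D_q$ be a rotation of order $q$, and $\sigma\in D_q$ a reflection. The elements $(\tau,0)$ and $(\sigma,1)$ have orders $q$ and $d$, and exhibit $G$ as $\mathbb Z/(q)\rtimes\mathbb Z/(d)$. Sending them to

$$
\begin{pmatrix}e^{2\pi i/q}&0\\0&e^{-2\pi i/q}\end{pmatrix}
\qquad\text{and}\qquad
e^{2\pi i/d}\begin{pmatrix}0&1\\1&0\end{pmatrix}
$$

defines a representation of $G$. It is faithful, since these matrices generate cyclic groups of orders $q$ and $d$ with trivial intersection. This recovers the realization in $GL_2(\mathbb C)$ given in [9].

## §4. Singular points of $C$

**Proposition 3.** *For general $S,T,X$, the curve $C$ has exactly $(2q-3)k^2$ singular points, and each is of type $A_{q-1}$.*

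*Proof.* Put $\Sigma:=\{F=0\}\subset\mathbb C^3$. Let $\Lambda\subset\Sigma$ be the set $\{u=v=0\}$. When $v=0$, we have $u=t^2(t^{q-2}-x)$. So $\Lambda$ is the union of the three smooth curves

$$
\{s=t=0\},\qquad\{s=it,\ x=t^{q-2}\},\qquad\{s=-it,\ x=t^{q-2}\}, \tag{4.1}
$$

any two of which meet only at the origin.

**Claim.** *On $\Sigma\setminus\Lambda$ we have $\mathrm dF\ne0$. Near each point of $\Lambda\setminus\{0\}$, there are local coordinates $z_1,z_2,z_3$ in which $F$ is a unit times $z_1^2-z_2^q$ and $\Lambda=\{z_1=z_2=0\}$.*

*Proof.* Where $s\ne0$, the functions $u,v,t$ are local coordinates, and both assertions follow from (1.1). Where $s=0$ and $t\ne0$, we have $\partial F/\partial x=2t^q\ne0$ by (1.2). Where $s=t=0$ and $x\ne0$, both brackets in (1.2) are units, and we take

$$
z_1=s\,(x^2-R)^{1/2},\qquad z_2=t\,(qt^{q-2}-2x)^{1/q},\qquad z_3=x. \qquad\square
$$

General forms $S,T,X$ have no common zero in $\mathbb P^2$, so they define a map $\varphi:\mathbb C^3\setminus\{0\}\to\mathbb C^3\setminus\{0\}$. For each fixed $\xi\ne0$, the value $\varphi(\xi)\in\mathbb C^3$ is a surjective linear function of the coefficients of $S,T,X$. By the Bertini–Sard theorem, a general $\varphi$ is therefore transverse to the smooth varieties $\Sigma\setminus\Lambda$ and $\Lambda\setminus\{0\}$.

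Transversality to $\Sigma\setminus\Lambda$ shows that $C$ is reduced and smooth away from the image of $\varphi^{-1}(\Lambda)$ in $\mathbb P^2$.

At a point of $\varphi^{-1}(\Lambda)$, the functions $z_1\circ\varphi$ and $z_2\circ\varphi$ have independent differentials. They vanish on the line joining this point to the origin, because $\varphi^{-1}(\Lambda)$ is invariant under scaling. Hence they restrict to local coordinates on an affine chart $\{\xi_j=\text{const}\ne0\}$ of $\mathbb P^2$ through the point. In these coordinates $C$ is given by $z_1^2=z_2^q$, so the point is of type $A_{q-1}$.

By (4.1), these points form the three disjoint sets

$$
\{S=T=0\},\qquad\{S=iT,\ X=T^{q-2}\},\qquad\{S=-iT,\ X=T^{q-2}\}.
$$

Each is a transverse intersection of two curves, again because $\varphi$ is transverse to $\Lambda\setminus\{0\}$. By Bézout's theorem, the number of singular points is $k^2+2(q-2)k^2=(2q-3)k^2$. $\square$
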